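\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Hu}{\mathcal H}
\newcommand{\Z}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\CP}{\mathbb{CP}}

\title{On Weil--Petersson volumes of gonality loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Weil--Petersson volume $V_{g,d}$ of the locus of $d$-gonal curves in the moduli space of curves of genus $g$. We prove that for every $d$ it has an exponential growth rate $\gamma(d)=\lim V_{g,d}^{1/2g}$, and that $\gamma(d)/d$ tends to $4\pi^2/(j_0J_1(j_0))$, where $j_0$ is the first positive zero of the Bessel function $J_0$. The same constant governs the volumes of the moduli spaces of punctured spheres. Parallel results hold for the degrees of these loci with respect to the Hodge class. The proofs expand the volume over collisions of branch points and control large collisions by the Khovanskii--Teissier inequalities.
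\end{abstract}

\maketitle

\section{Introduction and results}

Let $\Z_{g,d}\subset\M_g$ be the closure of the locus of curves that admit a map of degree $d$ to $\CP^1$. For $2\le d\le g/2+1$ it is irreducible of dimension $N=2g+2d-5$. By Wolpert's description of the Weil--Petersson form \cite{Wo}, its \emph{Weil--Petersson volume} is
\[
V_{g,d}=\frac{(2\pi^2)^N}{N!}\int_{\Z_{g,d}}\kappa^N ,
\]
where $\kappa$ is the first Mumford class. For pointed curves we always take $\kappa$ in the sense of Arbarello and Cornalba, see \cite{ACG}.

The growth of Weil--Petersson volumes was first understood for punctured spheres. Put $v_n=\int_{\M_{0,n}}\kappa^{n-3}$. It is proved in \cite{Zo} that
\begin{equation}\label{zo}
v_n=\frac12\sum_{i=1}^{n-3}\frac{i(n-i-2)}{n-1}\binom{n-4}{i-1}\binom n{i+1}v_{i+2}v_{n-i},\qquad v_3=1 .
\end{equation}
This recurrence is solved in \cite{KMZ} in terms of Bessel functions, which gives (see also \cite{MaZ})
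\begin{equation}\label{kmz}
\lim_{n\to\infty}\Bigl(\frac{v_n}{n!\,(n-3)!}\Bigr)^{1/n}=\frac1\rho,\qquad
\rho=\frac{j_0J_1(j_0)}2=0.6242\ldots
\end{equation}

For the loci $\Z_{g,d}$, two extreme cases are understood. If $d=2$, then $\kappa$ is expressed via $\kappa$- and $\psi$-classes on $\M_{0,2g+2}$, and the problem is again one about spheres. If $d\ge g/2+1$, then $\Z_{g,d}=\M_g$. The volume of this space is $(2g)!\,e^{O(g)}$ by \cite{Gr1, ST}, and its asymptotics is found in \cite{MiZ} up to a constant factor. The related degrees
\[
\Delta_{g,d}=\frac1{N!}\int_{\Z_{g,d}}\lambda^N ,
\]
where $\lambda$ is the Hodge class, are studied for the same two cases in \cite{Gr2} in connection with the Schottky problem.

For intermediate $d$, the class of $\Z_{g,d}$ is tautological \cite{FP}, and the integrals can be computed one at a time. The formula for $\lambda$ on the Hurwitz space given in \cite{KKZ, GK} implies an upper bound of the form $(Cd^2)^{2g}$ for large $g$. It contains negative terms and does not directly give a lower bound. We know of no previous determination of the order of growth in terms of $d$. The K\"ahler metric on Hurwitz spaces studied in \cite{ABS} is not the one induced from $\M_g$.

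Our results are as follows.

\begin{theorem}\label{t1}
For every $d\ge2$ the limit $\gamma(d)=\lim_{g\to\infty}V_{g,d}^{1/2g}$ exists and is finite and positive.
\end{theorem}

\begin{theorem}\label{t2}
One has
\[
\lim_{d\to\infty}\frac{\gamma(d)}d=\frac{2\pi^2}\rho=\frac{4\pi^2}{j_0J_1(j_0)}=31.62\ldots
\]
Moreover, $V_{g,d}^{1/2g}/d\to2\pi^2/\rho$ as $d\to\infty$, uniformly in $g\ge d^{13}$.
\end{theorem}

\begin{theorem}\label{t3}
Both statements hold for $\Delta_{g,d}$ in place of $V_{g,d}$, with $2\pi^2/\rho$ replaced by $1/(12\rho)$.
\end{theorem}

Thus each branch point multiplies the volume by about $d$ times the contribution of a puncture on a sphere, although it multiplies the Hurwitz number by about $d^2/2$. Only exponential rates are determined here. The subexponential factors, and the range $g<d^{13}$, remain open.

In Section 2 we define numbers $w_\ell$ that describe collisions of $\ell$ branch points, and show that for large $d$ they obey \eqref{zo}. In Section 3 we prove that these numbers grow at the same rate as the volumes, and that the limits $\ell\to\infty$ and $d\to\infty$ can be interchanged.

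Several of the tools have earlier counterparts. Ionel's lemma \cite{Io} is used in \cite{SSV} to turn integrals over Hurwitz spaces into sums over trees. Lower bounds for volumes via effective divisors appear in \cite{ST}. The Hodge index theorem is applied to fiber products of generic covers in \cite{Ku}. Lemma \ref{tail} plays the role of the bound on cluster sizes in percolation theory \cite{AN}.

\section{Computations}

\subsection{General recurrence}
We treat both problems at once. Fix $s\in\{0,1\}$, and put $\Lambda=12\lambda$ if $s=0$ and $\Lambda=\kappa$ if $s=1$. For a family of marked nodal curves, $\Lambda$ is the sum of these classes over the stable models of the connected components. Components without a stable model contribute zero. The class $\Lambda$ is nef, and it is additive under gluing of marked curves \cite{ACG}. We write
\[
\V_{g,d}=\frac1{N!}\int_{\Z_{g,d}}\Lambda^N,\qquad b=N+3=2g+2d-2 .
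\]

A \emph{label} is a pair $(\sigma,A)$, where $\sigma\in S_d$ and $A\subseteq[1,d]$ is a union of cycles of $\sigma$. It describes a fiber of a cover in which the points corresponding to the cycles in $A$ are marked. Denoting the length of a cycle by $e$, put
\[
a(\sigma,A)=\sum_{\text{cycles}}\Bigl(e-\frac1e\Bigr)+s\sum_{\text{cycles in }A}\frac1e ,
\]
so that $0\le a\le d$. A \emph{profile} is an $S_d$-orbit of labels, which we identify with the formal sum of its elements. For a linear combination $x$ of labels, $|x|$ is the sum of its coefficients. The profile of transpositions with $A=\varnothing$ is denoted $T$.

A tuple $t=(t_1,\dots,t_j)$ of labels $t_i=(\sigma_i,A_i)$, $j\ge2$, defines a possibly disconnected marked cover of $\CP^1$ with special fibers over $z_1,\dots,z_j$ and $\infty$. We call this cover a \emph{bubble}. A component of the bubble is a \emph{tail} if it is rational, has one point over $\infty$, and carries no marked points. Let $\bar t$ be the label formed by $\sigma_1\cdots\sigma_j$ and the set of sheets that do not belong to tails, and put
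\[
c(t)=a(t_1)+\dots+a(t_j)-a(\bar t).
\]
Now mark all the points over $\infty$ as well, and consider the component of the space of admissible covers that contains the bubble. Let $\nu(t)\ge0$ be the integral of $e^\Lambda$ over this component, divided by the degree of the component over $\M_{0,j+1}$.

\begin{lemma}\label{pos}
One has $c(t)\ge0$. If all $t_i$ belong to $T$ and the transpositions are not pairwise disjoint, then $c(t)\ge1/d$.
\end{lemma}

\begin{proof}
Consider a component of genus $h$ and degree $u$ with $m$ points over $\infty$. By the Riemann--Hurwitz formula, its contribution to $c(t)$ equals
\[
2h-2+m+\sum_x\Bigl(1-\frac{\epsilon_x}{e_x}\Bigr)+\sum_y\frac{\epsilon_y}{e_y}.
\]
Here $x$ runs over the points above $z_1,\dots,z_j$, and $y$ over those above $\infty$. The number $\epsilon$ equals $1-s$ for points marked by $t_i$ or $\bar t$, and $1$ otherwise.

If $2h-2+m\ge0$, the contribution is at least $\sum_x(1-1/e_x)$. Let $h=0$ and $m=1$. If $s=1$ and some $x$ is marked, its term cancels $-1$. Otherwise the contribution equals $\sum_x(1-1/e_x)-1+1/u$. This vanishes when at most one $x$ is ramified, and is at least $1/u$ when two or more are. Under the assumptions of the second statement, some component contains at least two ramified points $x$.
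\end{proof}

For profiles $C_1,\dots,C_j$ put
\[
Q(C_1,\dots,C_j)=\sum_{t\in C_1\times\dots\times C_j}c(t)\,\nu(t)\,\bar t .
\]
This is a nonnegative combination of profiles. It is symmetric in the arguments, because the summands are invariant under the braid group. All functions of profiles are extended multilinearly. Define $I(C_1)=C_1$ and
\begin{equation}\label{rec}
(n-1)\,I(C_1,\dots,C_n)=\sum_{S\subseteq[1,n],\ |S|\ge2}I\bigl(Q(C_S),C_{\bar S}\bigr),
\end{equation}
where $C_S$ is the subsequence indexed by $S$, and $\bar S$ is the complement of $S$. Finally, let
\[
w_\ell=w_\ell(d)=\frac1{\ell!}\,\bigl|I(T^\ell)\bigr| ,
\]
where $T^\ell$ stands for $\ell$ copies of $T$. Denote by $R_d$ the radius of convergence of $\sum w_\ell z^\ell$. The following statement is proved in Section 3.5.

\begin{theorem}\label{rate}
One has $0<R_d<\infty$ and $\lim_{g\to\infty}\V_{g,d}^{1/2g}=1/R_d$.
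\end{theorem}

\subsection{First terms}
Evidently, $w_1=\binom d2$. For a pair of transpositions $\nu=1$. The number $c$ equals $3-2s$ if they coincide, $1/3$ if they share one sheet, and $0$ if they are disjoint. Therefore,
\[
w_2=\frac{d(d-1)(d-2)}6+(3-2s)\frac{d(d-1)}4 .
\]
In particular, $w_1$ and $w_2$ are positive.

\subsection{Large degree}
Put $\beta_\ell=v_{\ell+2}/\bigl((\ell+1)!\,(\ell-1)!\bigr)$. The first values are $\frac12,\frac16,\frac5{48},\frac{61}{720}$, and $\beta_\ell^{1/\ell}\to1/\rho$ by \eqref{kmz}.

\begin{proposition}\label{tree}
For all $\ell$ and $d$ one has $w_\ell(d)\ge\beta_\ell\,d(d-1)\cdots(d-\ell)$. For fixed $\ell$, one has $w_\ell(d)=\beta_\ell d^{\ell+1}+O(d^\ell)$.
\end{proposition}

\begin{proof}
The \emph{support} of $(\sigma,A)$ consists of the sheets that are moved by $\sigma$ or lie in $A$. Let $u(C)$ be its size for labels in $C$. A profile makes sense for all large $d$, and $|C|$ is a polynomial in $d$ of degree $u(C)$.

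Suppose that a tuple $t$ splits into two nonempty groups with disjoint supports. We claim that $c(t)\nu(t)=0$. If $j=2$, then $c(t)=0$. If $j\ge3$, a small common translation of the points $z_i$ of one group moves the point of $\M_{0,j+1}$ and does not change the marked curve. Hence the top power of $\Lambda$ vanishes, and $\nu(t)=0$.

For the remaining tuples in $C_1\times\dots\times C_j$, the size $u(t)$ of the union of the supports satisfies
\begin{equation}\label{supp}
u(t)\le1+\sum_i\bigl(u(C_i)-1\bigr).
\end{equation}
The other sheets affect neither $c$ nor $\nu$. Thus the tuples with a given $u(t)$ contribute $O(d^{u(t)-u(C')})$ to the coefficient of a profile $C'$ in $Q$. It follows from \eqref{rec} by induction that $|I(C_1,\dots,C_n)|=O(d^{1+\sum(u(C_i)-1)})$, and that only tuples with equality in \eqref{supp} contribute to this power of $d$.

Assume that each $C_i$ consists of unmarked single cycles and that equality holds. By the Riemann--Hurwitz formula, the only nontrivial component of the bubble is a tail. So $\bar t$ is again an unmarked cycle, and $\Lambda=0$ on the space of bubbles. Consequently, $\nu(t)=0$ unless $j=2$.

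Let $K_\ell$ be $\ell+1$ times the profile of unmarked $(\ell+1)$-cycles. Then $T=K_1/2$ and $|K_\ell|=d(d-1)\cdots(d-\ell)$. For $p+q=\ell$, the pairs of cycles with one common sheet contribute to $Q(K_p,K_q)$ the term
\[
(p+1)(q+1)\Bigl(1-\frac1{p+1}-\frac1{q+1}+\frac1{\ell+1}\Bigr)K_\ell=pq\,\frac{\ell+2}{\ell+1}\,K_\ell .
\]
Keep only these terms in \eqref{rec}. The discarded ones are nonnegative and of lower order in $d$. Then $(\ell-1)!\,I(T^\ell)$ turns into a sum over all ways to merge $\ell$ points, one pair at a time. Write this sum as $\ell!\,(\ell-1)!\,\beta'_\ell K_\ell$.

The last merger joins groups of sizes $p$ and $q$. There are $\binom\ell p$ ordered choices of the groups, and $\binom{\ell-2}{p-1}$ ways to shuffle the earlier mergers. Hence
\[
(\ell-1)\beta'_\ell=\frac{\ell+2}{2(\ell+1)}\sum_{p+q=\ell}pq\,\beta'_p\beta'_q,\qquad\beta'_1=\frac12 .
\]
Dividing \eqref{zo} for $n=\ell+2$ by $(\ell+1)!\,(\ell-2)!$ gives the same recurrence for $\beta_\ell$.
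\end{proof}

\section{Proofs}

\subsection{Boundary expansions}
We use two kinds of targets. In the \emph{rational case} the base space is $\M_{0,n}$. In the \emph{elliptic case} it is the Fulton--MacPherson compactification \cite{FM} of the space of $n$ distinct points on a fixed elliptic curve $E$. Denote by $\psi_i$ and $\kappa_0$ the classes of the target, and by $D_S$ the boundary divisor on which the points $z_i$, $i\in S$, collide. In the rational case we choose one such $S$ with $|S|\le n/2$ for each boundary divisor.

In both cases $\kappa_0=\sum\psi_i-\sum D_S$. In the elliptic case $\psi_i=\sum_{S\ni i}D_S$. In the rational case $\psi_i$ is the sum of the boundary divisors with coefficients $\frac{(n-j)(n-j-1)}{(n-1)(n-2)}$, where $j$ is the number of points on the side containing $z_i$. Hence, with $j=|S|$,
\begin{equation}\label{base}
\sum_i\psi_i=\sum_S\frac{j(n-j)}{n-1}D_S,\qquad
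\kappa_0=\sum_S\frac{(j-1)(n-j-1)}{n-1}D_S .
\end{equation}

For $C=(C_1,\dots,C_n)$, let $\Hu(C)$ be the space of possibly disconnected admissible covers with profile $C_i$ over $z_i$, in the twisted version of \cite{ACV}. It is finite and flat over the base space. Its degree is $1/d!$ times the number of monodromy data. These are tuples of labels with $\sigma_1\cdots\sigma_n=1$ in the rational case. In the elliptic case they are tuples of labels together with a presentation of $\sigma_1\cdots\sigma_n$ as a commutator. Let $\Hu^\circ(C)$ be the union of the components whose general cover has monodromy group $S_d$ and genus at least $2$.

Each component of the preimage of $D_S$ has a bubble $t$, defined up to braid moves and conjugation. We write $c(t)D_S$ for the pullback of $D_S$ with every component multiplied by its own $c(t)$, and similarly for other weights.

\begin{lemma}\label{class}
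In the elliptic case, $\Lambda=\sum_Sc(t)D_S$ on $\Hu(C)$. In the rational case, on $\Hu^\circ(C)$ one has
\[
\Lambda=\sum_ia(C_i)\psi_i-\sum_Sa(\bar t)D_S+(\text{an effective boundary divisor}).
\]
\end{lemma}

\begin{proof}
The log dualizing sheaf of the target pulls back to the dualizing sheaf of the source twisted by all preimages of the points $z_i$. It is trivial along each preimage. By Ionel's lemma \cite{Io}, a preimage of multiplicity $e$ has self-intersection $-\psi_i/e$. So the dualizing sheaf $K$ twisted by the marked points only satisfies
\[
K^2=d\kappa_0-\sum_i\Bigl(\sum_{\text{unmarked }x\mapsto z_i}\frac1{e_x}\Bigr)\psi_i .
\]
A node of multiplicity $e$ contributes $D_S/e$ to the class $\delta$ of the nodes. For $s=0$ we ignore the marks, and Noether's formula $12\lambda=K^2+\delta$ gives $\Lambda=\sum a(C_i)\psi_i-\sum a(\bar t)D_S$.

For $s=1$ we have to pass to the stable model. Contracting a tail of degree $e$ adds $D_S/e$ to $K^2$, and after all tails are contracted we arrive at the same expression. Further contractions can only add effective boundary terms. In the elliptic case they add nothing, since all components over $E$ have positive genus and $K$ is already nef on the fibers. It remains to substitute the formula for $\psi_i$.
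\end{proof}

\begin{lemma}\label{split}
In the elliptic case, for any product $\eta$ of nef classes pulled back from $E^n$,
\[
\int_{\Hu(C)}c(t)D_S\,e^\Lambda\eta=\int_{\Hu(Q(C_S),C_{\bar S})}e^\Lambda\eta .
\]
With $\Hu^\circ$ in place of $\Hu$, the left hand side is at least the right hand side. The latter inequality also holds in the rational case, with $e^\Lambda\eta$ replaced by $e^{\Lambda+\varepsilon\kappa_0}$, $\varepsilon\ge0$.
\end{lemma}

\begin{proof}
The monodromy data near $D_S$ consist of a tuple $t$ and the data of an outer cover having the label $\bar t$ at the node. The corresponding boundary component is finite over the product of the component of bubbles and the component of outer covers.

Suppose that the outer cover lies over $E$ or belongs to $\Hu^\circ$. Then the stable curve is obtained by dropping the tails, gluing the rest of the bubble at the points marked by $\bar t$, and stabilizing. So $\Lambda$ restricts to the sum of the classes $\Lambda$ of the two factors. By flatness, the multiplicity of a boundary component times its degree over $D_S$ is $1/d!$ times the number of its monodromy data. Summation over these data gives the equality.

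If the outer cover belongs to $\Hu^\circ$, so does the whole cover. The other boundary components give nonnegative contributions, by Lemma \ref{pos} and nefness. Finally, $\kappa_0$ is nef and also restricts additively, so omitting it on the bubble can only decrease the integral.
\end{proof}

We shall also use the following elementary fact. If $m\ge4d$, then every permutation of the same parity as $m$ is a product of $m$ transpositions that generate $S_d$. Hence, in both cases,
\begin{equation}\label{deg}
\deg\Hu^\circ\bigl(I(T^{\ell_1}),\dots,I(T^{\ell_q}),T^m\bigr)\ge\frac1{d!}\prod_{i=1}^q\ell_i!\,w_{\ell_i}
\end{equation}
whenever $m\ge4d$ and $\ell_1+\dots+\ell_q+m$ is even.

\subsection{Comparison with the target}
Consider $\Hu^\circ(T^b)$ in the rational case. If $g>(d-1)^2$, the Castelnuovo--Severi inequality shows that the source of a simply branched cover has only one pencil of degree $d$. Therefore
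\begin{equation}\label{vol}
b!\,\V_{g,d}=\int_{\Hu^\circ(T^b)}e^\Lambda .
\end{equation}
A collision of disjoint transpositions leaves the source smooth, and it enters the boundary expansion of $\Lambda$ with a negative coefficient. The next lemma controls such collisions.

\begin{lemma}\label{hodge}
Let $b>12d^5$, and let $B$ be a product of $N-1$ nef divisor classes on $\Hu^\circ(T^b)$. Then $\kappa_0\cdot B\le8d^4\,\Lambda\cdot B$.
\end{lemma}

\begin{proof}
By continuity and linearity, we may assume that $B$ is an irreducible curve that does not lie in the boundary and whose targets have at most one node. Write $\sum_S|S|\,D_S\cdot B=X+Y$, where $Y$ collects the bubbles formed by pairwise disjoint transpositions. By \eqref{base}, both $\sum\psi_i\cdot B$ and $\kappa_0\cdot B$ are at most $X+Y$.

We first show that $Y\le d^2X/2$. For $d\le3$ one has $Y=0$. For $d\ge4$ define a function $f$ on transpositions by $f(12)=f(34)=1$, $f(13)=f(24)=-1$, and $f=0$ otherwise. The sum of $f$ over the transpositions that move a given sheet vanishes. Hence its sum over the transpositions disjoint from $\tau$ equals $f(\tau)$. So if $F$ is the average of $f^2$, then the average of $f(\tau)f(\tau')$ over disjoint pairs is $F/\binom{d-2}2$.

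After a finite base change, the Galois closures of the covers form a normal surface over $B$, and the $d!/2$ points over each $z_i$ are disjoint sections. Such a section $y$ has self-intersection $-\frac12\psi_i\cdot B$ and is fixed by a transposition $\tau_y$. The divisor $M=\sum_yf(\tau_y)\,y$ has degree zero on the fibers, and
\[
M^2=-\frac{d!}4F\sum_i\psi_i\cdot B .
\]

Suppose that $B$ meets $D_S$ with multiplicity $m$ at a bubble of $j$ disjoint transpositions. Over this bubble lie $d!/2^j$ disjoint curves $\Gamma$ of degree $2^j$. Their tuples of transpositions $\tau_1,\dots,\tau_j$ are permuted transitively by conjugation. One has $\Gamma^2=-2^j/m$ and $M\cdot\Gamma=2^{j-1}\sum_if(\tau_i)$. Adding $-(M\cdot\Gamma)\Gamma/\Gamma^2$ to $M$ for all these curves increases $M^2$ by
\[
\sum_\Gamma\frac{(M\cdot\Gamma)^2}{-\Gamma^2}=\frac{d!}4F\,m\biggl(j+\frac{j(j-1)}{\binom{d-2}2}\biggr).
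\]
Do this for all such bubbles. By the Hodge index theorem the resulting square is nonpositive. Thus $Y+Y/\binom{d-2}2\le X+Y$, as required.

Next, by Lemma \ref{class} and \eqref{base}, the coefficient of $D_S$ in $\Lambda$ is at least
\[
\frac32\,\frac{j(b-j)}{b-1}-a(\bar t)=c(t)-\frac32\,\frac{j(j-1)}{b-1}.
\]
For $j\ge2d$ this is at least $3j/4-d\ge j/4$. For $j<2d$ and a bubble counted in $X$, it is at least $j/(4d^2)$ by Lemma \ref{pos}. For a bubble counted in $Y$ one has $j\le d/2$, and the coefficient is at least $-jd/(b-1)$. Therefore
\[
\Lambda\cdot B\ge\frac X{4d^2}-\frac{d\,Y}{b-1}\ge\frac X{8d^2},
\]
while $\kappa_0\cdot B\le X+Y\le d^2X$.
\end{proof}

\subsection{Upper and lower bounds}

\begin{lemma}\label{upper}
If $g>(d-1)^2$, then $\V_{g,d}\le w_{b-1}$.
\end{lemma}

\begin{proof}
The term $S=[1,b-1]$ of \eqref{rec} gives $(b-2)\,|I(T^{b-1})|\ge|Q(T^{b-1})|$. Keep only the transitive tuples $t$ whose product is a transposition. Their bubbles fill $\Hu^\circ(T^b)$, and $c(t)\ge\frac32(b-1)-d\ge b-2$. Marking additional points adds nef classes to $\kappa$ and does not change $\lambda$. Hence $\sum\nu(t)\ge d!\,b!\,\V_{g,d}$ by \eqref{vol}, and the result follows.
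\end{proof}

Since $\rho<1$, by \eqref{kmz} there is an absolute constant $k_0$ such that $v_k\ge k!\,(k-3)!$ for $k\ge k_0$.

\begin{lemma}\label{lower}
Let $0<\varepsilon\le1$, $\ell\ge2$, and $J=\max(\ell,6d/\varepsilon)$. Assume that $b=q\ell+m>12d^5$ with $m\ge4d$, and that $k=q+m\ge\max(k_0,12dJ/\varepsilon)$. Then
\[
\V_{g,d}\ge\frac{\varepsilon^k\,w_\ell^q}{d!\,\binom bk(1+8\varepsilon d^4)^b}.
\]
\end{lemma}

\begin{proof}
In the rational case put $P=\Lambda+\varepsilon\kappa_0$ and $W(C)=\int_{\Hu^\circ(C)}e^P$. Replacing the factors $P$ by $\Lambda$ one at a time and using Lemma \ref{hodge}, we get
\begin{equation}\label{comp}
W(T^b)\le(1+8\varepsilon d^4)^b\,b!\,\V_{g,d}.
\end{equation}

Take any $n\ge k$ profiles, and expand $P$ in boundary divisors by Lemma \ref{class}. For $i\in S$ and $j=|S|$, the coefficient of $D_S$ in $\psi_i$ is at least $1-2j/n$. Its coefficient in $\kappa_0$ is at least $j/6$. So the coefficient of $D_S$ in $P$ is at least
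\[
\frac{\varepsilon j}6+\max\Bigl(c(t)-\frac{2dj^2}n,\,-d\Bigr).
\]
This is at least $c(t)$ for $j\le J$, and it is nonnegative for $j>J$. Since $P$ is nef, Lemma \ref{split} yields
\begin{equation}\label{step}
(n-3)\,W(C)\ge\sum_{2\le|S|\le\ell}W\bigl(Q(C_S),C_{\bar S}\bigr).
\end{equation}

Let $\Sigma(C)$ be the sum of $W\bigl(I(C_{U_1}),\dots,I(C_{U_k})\bigr)$ over all partitions of $[1,n]$ into $k$ blocks $U_i$ of size at most $\ell$. We claim that
\begin{equation}\label{iter}
W(C)\ge\binom{n-3}{k-3}^{-1}\Sigma(C).
\end{equation}
For $n=k$ this is an equality. Let $n>k$. Applying \eqref{rec} to each block and using $\sum(|U_i|-1)=n-k$, we get
\[
(n-k)\,\Sigma(C)\le\sum_{2\le|S|\le\min(\ell,\,n-k+1)}\Sigma\bigl(Q(C_S),C_{\bar S}\bigr).
\]
By induction and \eqref{step}, the right hand side is at most $\binom{n-4}{k-3}(n-3)\,W(C)$. This proves \eqref{iter}.

Now let $C=T^b$, and keep in $\Sigma(C)$ the $b!/(m!\,q!\,\ell!^q)$ partitions with $q$ blocks of size $\ell$ and $m$ singletons. In each term replace $P$ by $\varepsilon\kappa_0$. By \eqref{deg}, the term is at least
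\[
\frac{\varepsilon^{k-3}v_k}{(k-3)!}\cdot\frac{(\ell!\,w_\ell)^q}{d!}\ge\frac{\varepsilon^k\,k!\,(\ell!\,w_\ell)^q}{d!}.
\]
Since $k!\ge m!\,q!$, the lemma follows from \eqref{comp} and \eqref{iter}.
\end{proof}

\subsection{Covers of an elliptic curve}
Proposition \ref{tree} gives no upper bound for $w_\ell$ when $\ell$ is large compared with $d$. To get one, put
\[
\Phi(z)=\sum_{r\ge0}\varphi_rz^r,\qquad\varphi_r=(r+1)w_{r+1}.
\]
Let $h_i$ be the class of a point on the $i$th factor of $E^n$. For even $n\ge4d$ and $k=n-r$, put
\[
A_{n,r}=\int_{\Hu^\circ(T^n)}e^\Lambda h_1\cdots h_k .
\]

\begin{lemma}\label{ell}
The sequence $\log A_{n,r}$ is concave in $r$. For $k\ge4d$,
\[
\frac{r!}{d!}\,[z^r]\Phi^{k-4d}\le A_{n,r}\le d!\,r!\,[z^r]\Phi^k .
\]
\end{lemma}

\begin{proof}
For $h=h_1+\dots+h_n$ one has $\int\Lambda^rh^{n-r}=n!\,A_{n,r}$. Both classes are nef and $S_n$-invariant. By \cite{GHS}, the space of covers of a fixed curve with monodromy group $S_d$ and $n\ge2d$ unordered simple branch points is irreducible. So concavity follows from the Khovanskii--Teissier inequalities \cite[\S1.6]{La} on $\Hu^\circ(T^n)/S_n$.

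For arbitrary profiles, Lemmas \ref{class} and \ref{split} express $(n-k)\int_{\Hu(C)}e^\Lambda h_1\cdots h_k$ as the sum of the same integrals for $(Q(C_S),C_{\bar S})$. Only the sets $S$ with at most one element in $[1,k]$ contribute. Induction on $n$ and \eqref{rec} give
\[
\int_{\Hu(C)}e^\Lambda h_1\cdots h_k=\sum\deg\Hu\bigl(I(C_{U_1}),\dots,I(C_{U_k})\bigr),
\]
where the sum is over the partitions of $[1,n]$ with $i\in U_i$ for $i\le k$. For $\Hu^\circ$ the same argument shows that the left hand side is at least the right hand side.

Let $C=T^n$. There are $r!/\prod(\ell_i-1)!$ partitions with $|U_i|=\ell_i$, and each degree is at most $d!\prod\ell_i!\,w_{\ell_i}$. This gives the upper bound. For the lower one, keep the partitions whose last $4d$ blocks are singletons and use \eqref{deg}.
\end{proof}

For $0<z<R_d$ put $\mu(z)=z\Phi'(z)/\Phi(z)$. This is the mean of the probability distribution $\varphi_rz^r/\Phi(z)$, and it increases with $z$. The mean controls the whole distribution, with constants that do not depend on $d$.

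\begin{lemma}\label{tail}
One has $R_d>0$. If $0<z<R_d$ and $x=\mu(z)/(1+\mu(z))$, then for all $r\ge0$
\[
\frac{\varphi_rz^r}{\Phi(z)}\le e\,\bigl(xe^{1-x}\bigr)^r .
\]
\end{lemma}

\begin{proof}
Fix $d$. By Lemma \ref{ell}, $A_{n,0}=e^{O(n)}$ and $A_{n,1}/A_{n,0}=O(n)$. By concavity, $A_{n,r}\le e^{O(n)}n^r$. The lower bound of the same lemma with $k=4d+1$ or $4d+2$ now gives $\varphi_r\le e^{O(r)}$. So $R_d>0$.

Let $G_n$ be the piecewise linear function with
\[
G_n(r/n)=\frac1n\log\bigl(A_{n,r}\,(e/n)^r\bigr).
\]
It is concave. Let $z$ and $x$ be as in the statement. If $r=xn+O(1)$, then $r=\mu(z)k+O(1)$. Since $\varphi_0,\varphi_1>0$, the local limit theorem shows that the coefficients in both bounds of Lemma \ref{ell} equal $\Phi(z)^kz^{-r}n^{O(1)}$. Therefore $G_n(x)$ tends to
\[
G(x)=x\log x+(1-x)\log\Phi(z)-x\log z .
\]
As $z$ varies, $x$ runs over an open interval, and $z$ depends smoothly on $x$. The partial derivative of the above expression in $z$ vanishes, so
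\[
G'(x)=1+\log x-\log\Phi(z)-\log z .
\]

The required inequality is trivial if $r=0$ or $\varphi_r=0$. Otherwise fix $r$ and put $y=r/(r+1)$. Let $n=(r+1)q+4d$ with $q$ even. By Lemma \ref{ell}, $A_{n,rq}\ge(rq)!\,\varphi_r^q/d!$. Letting $q\to\infty$ and using the concavity of $G_n$, we obtain
\begin{align*}
y\log y+(1-y)\log\varphi_r&\le G(x)+(y-x)G'(x)\\
&=y\log x+y-x+(1-y)\log\Phi(z)-y\log z .
\end{align*}
After multiplication by $r+1$ this reads
\[
\log\frac{\varphi_rz^r}{\Phi(z)}\le r(\log x+1-x)+r\log\Bigl(1+\frac1r\Bigr)-x ,
\]
and the last two terms add up to at most $1$.
\end{proof}

\begin{proposition}\label{unif}
For every $z_0\in(0,\rho)$ there is a constant $C$ such that $w_\ell(d)\le C\,d^{\ell+1}z_0^{-\ell}$ for all $\ell$ and all sufficiently large $d$.
\end{proposition}

\begin{proof}
Replace $\Phi(z)$ by $\Phi_d(z)=d^{-2}\Phi(z/d)$, and denote its coefficients and mean by $\varphi_{d,r}$ and $\mu_d$. Lemma \ref{tail} is not affected by this rescaling. By Proposition \ref{tree}, $\Phi_d$ tends coefficientwise to $\Phi_\infty=\sum(r+1)\beta_{r+1}z^r$, whose radius of convergence is $\rho$. Put $M=\mu_\infty(z_0)+1$, and let $\theta<1$ be the value of $xe^{1-x}$ at $x=M/(1+M)$.

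Let $z_d$ be the supremum of all $z\in(0,z_0]$ such that $z<dR_d$ and $\mu_d(z)\le M$. For $z<z_d$, Lemma \ref{tail} gives $\varphi_{d,r}z^r\le e\,\theta^r\Phi_d(z)$. Choose $r_0$ with $\sum_{r>r_0}e\,\theta^r\le1/2$. Then
\[
\Phi_d(z)\le2\sum_{r\le r_0}\varphi_{d,r}z_0^r ,
\]
and the right hand side is bounded in $d$. Hence
\begin{equation}\label{dom}
\varphi_{d,r}z_d^r\le C'\theta^r
\end{equation}
with $C'$ independent of $d$ and $r$.

In particular, $\Phi_d$ converges beyond $z_d$. So if $z_d<z_0$, then $\mu_d(z_d)=M$. Suppose that this happens for infinitely many $d$, and pass to a subsequence with $z_d\to z_*\le z_0$. By \eqref{dom} and dominated convergence, $\mu_\infty(z_*)=M>\mu_\infty(z_0)$, which contradicts monotonicity. Thus $z_d=z_0$ for large $d$, and \eqref{dom} gives the required bound.
\end{proof}

\subsection{Proofs of Theorems \ref{t1}--\ref{t3}}
We start with Theorem \ref{rate}. By Lemmas \ref{upper} and \ref{tail},
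\[
\limsup_{g\to\infty}\V_{g,d}^{1/2g}\le1/R_d<\infty .
\]
Fix $\varepsilon$ and $\ell$, and apply Lemma \ref{lower} with $4d\le m<4d+\ell$. Since $k/b\to1/\ell$ and $\binom bk\le(eb/k)^k$, we get
\[
\liminf_{g\to\infty}\V_{g,d}^{1/2g}\ge\frac1{1+8\varepsilon d^4}\Bigl(\frac{\varepsilon w_\ell}{e\ell}\Bigr)^{1/\ell}.
\]
For $\ell=2$ the right hand side is positive, so $R_d<\infty$. Taking its upper limit as $\ell\to\infty$ and then letting $\varepsilon\to0$ gives $1/R_d$. This proves Theorem \ref{rate}.

Now let $d\to\infty$ and $g\ge d^{13}$, so that $b/2g=1+O(d^{-12})$. By Lemma \ref{upper} and Proposition \ref{unif},
\[
\V_{g,d}^{1/2g}\le(1+o(1))\,d/\rho .
\]
For the opposite inequality, apply Lemma \ref{lower} with $\varepsilon=d^{-5}$, $\ell=\lfloor\sqrt d\rfloor$ and $4d\le m<4d+\ell$. Its assumptions hold for large $d$, because $12dJ/\varepsilon=72d^{12}$ and $k\ge b/\ell\ge2d^{25/2}$. As $k/b=O(d^{-1/2})$, the $b$th roots of $\varepsilon^k$, $d!$, $\binom bk$ and $(1+8\varepsilon d^4)^b$ all tend to $1$. By Proposition \ref{tree},
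\[
w_\ell^{1/\ell}\ge\beta_\ell^{1/\ell}(d-\ell)=(1+o(1))\,d/\rho ,
\]
and $q\ell/2g=1+O(d^{-12})$. Therefore $\V_{g,d}^{1/2g}/d\to1/\rho$ uniformly in $g\ge d^{13}$.

It remains to note that $V_{g,d}=(2\pi^2)^N\V_{g,d}$ for $s=1$, and $\Delta_{g,d}=12^{-N}\V_{g,d}$ for $s=0$. \qed

\end{document}
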